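\documentclass[a4paper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Wh}{\mathbb{W}}
\newcommand{\Hk}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ts}{\mathfrak{t}^*}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Zg}{\mathcal{Z}(\mathfrak{g})}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lr}[1]{\langle #1 \rangle}

\theoremstyle{plain}
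\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title{Minimal extensions of bi-Whittaker $D$-modules:\\ the half-rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a complex simple group of rank $n$. W.-W.\ Li proved that a finitely generated bi-Whittaker $D$-module on $G$ is the minimal extension of its restriction to the open Bruhat cell, provided that it is locally finite over the center $\Zg$ of the enveloping algebra and has regular infinitesimal character. We drop the regularity and weaken the local finiteness. A nonzero bi-Whittaker module that vanishes on the open cell is shown to have support of dimension at least $n/2$ over $\Zg$, and more than $n/2$ in type $A$. Hence every holonomic module with smaller support is a minimal extension. The dimension bound is attained for all classical groups and for $G_2$.
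\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 14F10; Secondary 16S32, 20C08, 22E46 \\
\textbf{Keywords} & quantum Toda lattice, minimal extension, nil-Hecke algebra, universal centralizer.
\end{tabular}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Fix a complex connected reductive group $G$ which is not a torus, a Borel subgroup $B = TN$, and a non-degenerate character $\psi$ of $\mathfrak{n}$. A $D(G)$-module is \emph{bi-Whittaker} if $\xi - \psi(\xi)$ acts locally nilpotently for every $\xi$ in the left or the right copy of $\mathfrak{n}$. Such modules are equivalent to modules over a Hamiltonian reduction $\Wh$ of $D(G)$, the \emph{quantum Toda lattice} \cite{Gin18, Lo18}. We write $M^\natural$ for the $D(G)$-module attached to a $\Wh$-module $M$.

The algebra $\Wh$ contains two commutative subalgebras, $\Zg$ and $\CC[G]^{N \times N}$. The second contains a function $d$, attached to a regular dominant weight, whose zero set is the complement of the open cell $j: Bw_0B \hookrightarrow G$. For finitely generated $M$, one has $j^* M^\natural = 0$ exactly when $M$ is \emph{$d$-torsion}, that is, when $d$ acts locally nilpotently \cite[\S 6.4]{Li26}. This article asks how small the support over $\Zg$ of a $d$-torsion module can be.

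The first result of this kind is due to Shalika \cite[\S 2]{Sh74}: a bi-Whittaker eigendistribution of $\Zg$ that vanishes on the open cell is zero. Aizenbud and Gourevitch \cite{AG15} extended it to spherical spaces. The closest earlier work is that of Li \cite{Li26}, who studies the \emph{admissible} $\Wh$-modules, meaning those which are finitely generated and locally $\Zg$-finite. He shows that their $d$-torsion subquotients vanish after completion along the Kazhdan filtration \cite[Theorem 1.1]{Li26}. When the infinitesimal character has trivial stabilizer in the extended affine Weyl group, he removes the completion and obtains $M^\natural \simeq j_{!*} j^* M^\natural$ \cite[Theorem 1.5]{Li26}. All these results concern supports of dimension zero.

\subsection{Main results and idea of proofs}
Identify $\Zg$ with $\CC[\ts]^W$. For an element $m$ of a $\Wh$-module, let $\Supp(m) \subset \ts$ be the zero set of its annihilator in $\Zg$. For $\g$ simple of rank $n$, put
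\[ \delta(\g) := \begin{cases} \lfloor n/2 \rfloor + 1 & \text{in type } A_n, \\ \lceil n/2 \rceil & \text{otherwise.} \end{cases} \]
For reductive $\g$, let $\delta(\g)$ be the minimum over the simple factors. A subspace of $\ts$ is \emph{rational} if it is spanned by characters of $T$.

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:main-intro}
Let $m$ be an element of any $\Wh$-module, killed by a power of $d$. Every irreducible component of $\Supp(m)$ is stable under translation by a rational subspace that contains a root and has dimension at least $\delta(\g)$.
\end{theorem}

\begin{corollary}[see Corollary \ref{cor:minimal}]\label{cor:intro}
Let $M$ be a $\Wh$-module generated by elements whose supports have dimension less than $\delta(\g)$. Then $M$ has no nonzero $d$-torsion subquotient. If $M^\natural$ is holonomic, then $M^\natural \simeq j_{!*} j^* M^\natural$.
\end{corollary}

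Admissible modules of arbitrary infinitesimal character form the case of dimension zero. At the other extreme, a single equation is often enough: any $z \in \Zg$ whose zero set contains no line parallel to a root acts injectively on every $d$-torsion module.

\begin{theorem}[= Theorem \ref{thm:sharp}]
If $\g$ is simple of type $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$, there is a $d$-torsion $\Wh$-module generated by an element whose support has dimension exactly $\delta(\g)$.
\end{theorem}

Thus the bound in Theorem \ref{thm:main-intro}, and in the first assertion of Corollary \ref{cor:intro}, is optimal in these types. For $F_4$, $E_6$, $E_7$ and $E_8$ we prove the bound but do not decide whether it is attained.

The Kazhdan filtration is not faithful \cite[\S 3.3]{Li26}, so we avoid completions. Instead, we use Ginzburg's theorem to regard $\Wh$ as an algebra of difference operators on $\ts$. The bi-invariant function $d_\omega$ attached to a dominant weight $\omega$ then has the weight polytope $\Pi_\omega$ as its Newton polytope. The proof has two steps.
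\begin{itemize}
\item The part of $d_\omega$ lying on a face of $\Pi_\omega$ is conjugate, by a product of Gamma functions, to the analogous operator for a Levi subgroup. Torsion modules can therefore be transported to Levi subgroups. An induction on the rank then proves the bound, except for some explicit affine subspaces in types $B$, $C$, $D$ of odd rank and in type $E_7$.
\item For these subspaces we pass to the universal centralizer, using Macaulay's method of elimination on a projective toric variety. What remains is to show that certain matrix coefficients do not vanish on cosets of a unipotent group.
\end{itemize}
The last point resembles the study of abelian subvarieties in Brill--Noether loci by Abramovich--Harris \cite{AH91} and Debarre--Fahlaoui \cite{DF93}, which suggested the argument of Lemma \ref{lem:Pade}. Toda lattices of Levi subgroups are compared in \cite{FKPRW, Ka20}, and leading terms along faces are a standard tool for modules over crossed products \cite{BG00}.

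\subsection{Outline of this article}
Section \ref{sec:difference} describes $\Wh$ and the $d_\omega$ as difference operators. Section \ref{sec:faces} carries out the descent to Levi subgroups, and Section \ref{sec:classical} treats the remaining affine subspaces. The main theorem and its consequences are proved in Section \ref{sec:main}. The extremal examples are constructed in Section \ref{sec:examples}.

\subsection{Conventions}
Put $X = \mathbf{X}^*(T)$ and $S = \CC[\ts]$. Let $\Phi$ be the root system, $W$ the Weyl group and $2\check\rho$ the sum of the positive coroots. Fundamental weights $\omega_i$ are numbered as in Bourbaki. The groups $W_{\aff} = W \ltimes \Z\Phi$ and $\tW = W \ltimes X$ act on $\ts$. The \emph{affine roots} are the functions $\beta = \check\alpha - r$ on $\ts$, with $\alpha \in \Phi$ and $r \in \Z$, and their zero sets are the \emph{walls}.

The degree of a rational function is that of its numerator minus that of its denominator. For $r \in \Z$, we write $[z]_r$ for the rational function $\Gamma(z+1)/\Gamma(z+1-r)$. For a polytope $P$ and a real linear form $a$, we write $P_a$ for the face on which $a$ is maximal. Finally, $\Pi_\omega$ is the convex hull of $W\omega$.

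\section{Difference operators}\label{sec:difference}
\subsection{Review of nil-Hecke algebras}
The algebra $\Wh$ is the algebra of invariants of a finite group acting on the quantum Toda lattice of $G_{\mathrm{SC}} \times Z_G^\circ$ \cite[\S 3.2]{Li26}. It is thus a direct summand of the latter as a bimodule, so every $\Wh$-module embeds in the induced module. Neither this embedding nor restriction affects supports or $d$-torsion elements. \emph{From now on, $G$ is the product of a simply connected semisimple group and a torus.}

Let $\Hk \subset \CC(\ts) \rtimes \tW$ be the algebra generated by $S$, $\tW$ and the operators $\partial_\beta = \beta^{-1}(1 - s_\beta)$ for affine roots $\beta$. It is filtered by the degrees of the coefficients. We need two standard facts \cite{KK86}.
\begin{itemize}
\item[(H1)] The products $\partial_v$ along reduced expressions of $v \in \tW$, with $\partial_v = v$ in length zero, form a basis of $\Hk$ over $S$ on either side. One has $\partial_v = \sum_{v' \leq v} c_{v,v'} v'$ with $\deg c_{v,v'} \leq -\ell(v)$. Up to sign, $c_{v,v}^{-1}$ is the product of the positive affine roots $\beta$ with $s_\beta v < v$.
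\item[(H2)] If $W' \subset W_{\aff}$ is a finite reflection group, then $S$ and the $\partial_\beta$ with $s_\beta \in W'$ generate $\operatorname{End}_{S^{W'}}(S)$, a matrix algebra of size $|W'|$ over $S^{W'}$.
\end{itemize}

Let $\be = |W|^{-1} \sum_{w \in W} w$. Ginzburg \cite[Theorem 1.2.1]{Gin18} constructs a filtered isomorphism $\Wh \simeq \be\Hk\be$ extending the Harish-Chandra isomorphism $\Zg \simeq S^W$. Here the Kazhdan filtration is indexed so that a central element of order $r$ has degree $r$, which halves the indices of \cite[\S 3.3]{Li26}. By (H2), the functor $\cF \mapsto \cF^W$ is an equivalence from $\Hk$-modules to $\Wh$-modules, and $\cF = S \otimes_{S^W} \cF^W$.

Let $\cD = \CC(\ts) \rtimes X$, where $\mu \in X$ acts by $(\tau^\mu f)(\lambda) = f(\lambda - \mu)$. Every element of $\be\Hk\be$ is $D\be$ for a unique $D = \sum c_\mu \tau^\mu \in \cD^W$, and we regard $\Wh$ as a subalgebra of $\cD^W$. The $\mu$ with $c_\mu \neq 0$ are the \emph{shifts} of $D$. The next description goes back to \cite{GKV97}; see also \cite[Proposition 2.1]{Kl26}.

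\begin{lemma}\label{lem:residue}
An element $\sum c_\mu \tau^\mu$ of $\cD^W$ lies in $\Wh$ if and only if the poles of the $c_\mu$ are simple and lie on walls, and $c_\mu + c_{s_\beta \mu}$ is regular along $\beta = 0$ for all $\mu$ and $\beta$.
\end{lemma}
\begin{proof}
It suffices to show that $h = \sum c_v v$ lies in $\Hk$ if and only if its poles are simple and lie on walls, with $c_v + c_{s_\beta v}$ regular along $\beta = 0$.

An element of $\Hk$ preserves $S$ and has poles only on walls. At a general point $\lambda$ of the wall $\beta = 0$, the only coincidences among the points $v^{-1}\lambda$ are between $v$ and $s_\beta v$. The jets of a polynomial at finitely many points can be prescribed. So $c_v f + c_{s_\beta v} s_\beta(f)$ is regular along the wall for all $f \in S$, which is the stated condition.

Conversely, assume the condition, and take $v$ of maximal length with $c_v \neq 0$. Then $c_v$ has poles only along the $\beta$ with $s_\beta v < v$. By (H1) we can remove this term by subtracting an element of $S\partial_v$, and conclude by induction.
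\end{proof}

\subsection{Bi-invariant functions}
For dominant $\omega \in X$, let $d_\omega \in \Wh$ be the $(N \times N)$-invariant matrix coefficient of the simple module $V_\omega$. It is defined up to a scalar, and $d = d_\omega$ for a regular $\omega$. The operator $[d_\omega, \cdot]$ is locally nilpotent on $D(G)$, hence on $\Wh$.

\begin{lemma}\label{lem:d}
The shifts of $d_\omega$ are weights of $V_\omega$. Up to a scalar, $d_\omega$ is the only nonzero element of $\Wh$ with shifts in $\Pi_\omega$ and degree at most $-\lr{\omega, 2\check\rho}$. After scaling, its coefficient of $\tau^\omega$ is
\begin{equation}\label{eqn:extremal}
\prod_{\alpha > 0} [\check\alpha]_{\lr{\omega, \check\alpha}}^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $m \in M$ be a $\Zg$-eigenvector with eigenvalue $\lambda$. Then $d_\omega m$ lies in the image of $V_\omega \otimes \mathcal{U}(\g) m$ in $M^\natural$. (This fixes the convention for labelling by $\omega$ rather than $-w_0\omega$.) By Kostant's theorem \cite[Theorem 7.133]{KV95}, only the generalized eigenvalues $\lambda + \mu$ occur there, with $\mu$ a weight of $V_\omega$. Apply this to the module of finitely supported functions on $\lambda + X$, for very general $\lambda$, to get the first assertion. The degree of $d_\omega$ is given by its weight under $\check\rho$ \cite[\S 3.3]{Li26}.

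Now let $D \neq 0$ have the stated properties, and let $\mu$ be a dominant shift of maximal norm. If $r < 0$ or $r \geq \lr{\mu, \check\alpha}$, the reflection in $\check\alpha = r$ either fixes $\mu$ or increases its norm. By Lemma \ref{lem:residue}, $c_\mu \prod_{\alpha > 0} [\check\alpha]_{\lr{\mu, \check\alpha}}$ is therefore a polynomial. Its degree is at most $\lr{\mu - \omega, 2\check\rho}$. Hence $\mu = \omega$ and the polynomial is constant. This proves \eqref{eqn:extremal}, and uniqueness follows by subtraction.
\end{proof}

We adopt the scaling \eqref{eqn:extremal}, so that $d_\omega d_{\omega'} = d_{\omega + \omega'}$. For minuscule $\omega$ we obtain
\begin{equation}\label{eqn:minuscule}
d_\omega = \sum_{\mu \in W\omega} \; \prod_{\lr{\mu, \check\alpha} = 1} \check\alpha^{-1} \cdot \tau^\mu .
\end{equation}
Note also that $d_\omega(1) = 0$ when $\lr{\omega, 2\check\rho} > 0$, since it is a polynomial of negative degree.

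Let $\fZ$ be the universal centralizer. It consists of the pairs $(\xi, g)$ with $\xi$ in the Kostant slice and $g \in G$ centralizing $\xi$. A pair $(\lambda, t) \in \ts_{\mathrm{reg}} \times T$ is conjugate to a unique point of $\fZ$. Taking leading forms and replacing $\tau^\mu$ by $t^\mu$ identifies $\gr \Wh$ with $\CC[\fZ]$ \cite[Theorem 2.12]{BFM05}, \cite{Gin18}. The symbol of $d_\omega$ is a nonzero multiple of the matrix coefficient restricted to $\fZ$. Indeed, that restriction has exponents in $\Pi_\omega$ and is homogeneous of degree $-\lr{\omega, 2\check\rho}$, so by (H1) it lifts to an element as in Lemma \ref{lem:d}. See also \cite[\S 5.1]{Li26}.

\subsection{Levi subgroups}
For a standard Levi subgroup $L$, define $\Hk_L \subset \Hk$ and $\Wh_L \subset \cD^{W_L}$ as above, using the roots $\Phi_L$ and the same lattice $X$. Then $\Wh_L$ consists of the operators with shifts in $X$ in the quantum Toda lattice of $L' = L_{\mathrm{der}} \times Z_L^\circ$. It contains the operators $d^L_\omega$, and its modules embed in modules for $L'$.

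Let $\Gamma_L = \prod \Gamma(\check\alpha + 1)$, the product being over the positive roots outside $\Phi_L$. This meromorphic function is $W_L$-invariant. Conjugation by it is an automorphism of $\cD$:
\begin{equation}\label{eqn:Gamma}
\Gamma_L \tau^\mu \Gamma_L^{-1} = \frac{\Gamma_L(\lambda)}{\Gamma_L(\lambda - \mu)} \, \tau^\mu = \prod_{\alpha > 0, \; \alpha \notin \Phi_L} [\check\alpha]_{\lr{\mu, \check\alpha}} \cdot \tau^\mu .
\end{equation}

\begin{proposition}\label{prop:top}
Let $a \in \mathfrak{t}_\R$ be dominant with centralizer $L$. Let $d_\omega^{\tp}$ be the sum of the terms of $d_\omega$ with shifts in $(\Pi_\omega)_a$, the convex hull of $W_L\omega$. Then $\Gamma_L \, d_\omega^{\tp} \, \Gamma_L^{-1} = d^L_\omega$.
\end{proposition}
\begin{proof}
Call the left side $D$. It is $W_L$-invariant. Let $\beta = \check\alpha - r$ with $\alpha \in \Phi_L$. On the wall $\beta = 0$ we have $\lambda - s_\beta\mu = s_\alpha(\lambda - \mu)$, so the factors \eqref{eqn:Gamma} for $\mu$ and $s_\beta\mu$ agree there. Thus $D$ satisfies the conditions of Lemma \ref{lem:residue} along the walls of $L$. Its other poles lie on the remaining walls of $G$.

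Choose a dominant $\nu \in X$ orthogonal to exactly the coroots of $L$. By \eqref{eqn:extremal}, $\Gamma_L d_\nu^{\tp} \Gamma_L^{-1} = \tau^\nu$. Since $d_\omega$ and $d_\nu$ commute, so do their top parts. Hence the coefficients of $D$ are invariant under translation by $\nu$. They have finitely many polar hyperplanes, so none of the remaining walls is one of them. Therefore $D \in \Wh_L$.

On the face, the factors \eqref{eqn:Gamma} have degree $\lr{\omega, 2\check\rho - 2\check\rho_L}$. So $\deg D \leq -\lr{\omega, 2\check\rho_L}$. Lemma \ref{lem:d} and a comparison of the coefficients of $\tau^\omega$ give $D = d^L_\omega$.
\end{proof}

\section{Descent to faces}\label{sec:faces}
\subsection{Null subvarieties}
\begin{definition}
An irreducible closed subset $Y \subset \ts$ is \emph{$\omega$-null} if it is a component of $\Supp(m)$, for some element $m$ of a $\Wh$-module killed by a power of $d_\omega$.
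\end{definition}

\begin{lemma}\label{lem:null}
Let $m$ be an element of a $\Wh$-module.
\begin{itemize}
\item[(i)] If a power of $d_\omega$ kills $m$, then $d_\omega$ is locally nilpotent on $\Wh m$.
\item[(ii)] The support of any element of $\Wh m$ lies in a finite union of $\tW$-translates of $\Supp(m)$.
\item[(iii)] If $Y$ is a component of $\Supp(m)$ and $v \in \tW$, then the ideal of $vY$ in $S^W$ is the annihilator of some element of $\Wh m$.
\end{itemize}
In particular, the set of $\omega$-null subvarieties is $\tW$-stable.
\end{lemma}
\begin{proof}
Part (i) holds because $[d_\omega, \cdot]$ is locally nilpotent. Let $\cF = \Hk m = S \otimes_{S^W} \Wh m$. By (H1), $\cF$ is filtered by quotients of $\tW$-twists of $Sm$, which gives (ii). As $S$ is finite free over $S^W$, the associated primes of $\cF$ are the primes lying over those of $\Wh m$. They form a $\tW$-stable set, which gives (iii).
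\end{proof}

For irreducible $Y$, let $E_Y$ be the complex span of the $\mu \in X$ with $Y + \mu = Y$. Then $Y + E_Y = Y$ by Zariski density. Let $\fa_Y \subset \mathfrak{t}_\R$ be the annihilator of $E_Y$. Let $Y^\circ$ be the set of points of $Y$ that lie on no $\tW$-translate $vY \neq Y$, and on no wall other than those containing $Y$. Only countably many proper closed subsets are removed, so $Y^\circ$ is dense in $Y$. Also $(vY)^\circ = vY^\circ$.

We shall cut elements of modules along such sets, using Godement's discontinuous sections. For an $\Hk$-module $\cF$, let
\[ \cF^\sharp := \prod_{\lambda \in \ts} \cF_\lambda \]
be the product of its localizations at all closed points. This is an exact functor, and $\tW$ acts by permuting the factors. The operator $\partial_\beta$ acts by its usual formula at points off the wall. At points of the wall it acts by $\partial_\beta(x/f) = \partial_\beta(x)/f$, with $f$ chosen $s_\beta$-invariant.

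If $\cF$ is torsion-free over $S$, then $\cF^\sharp$ lies in $\prod_\lambda \CC(\ts) \otimes_S \cF$, on which all of $\CC(\ts) \rtimes \tW$ acts. In particular it is an $\Hk$-module, and difference operators act by
\begin{equation}\label{eqn:naive}
(Dx)_\lambda = \sum_\mu c_\mu \tau^\mu x_{\lambda - \mu}.
\end{equation}
By exactness, $\cF^\sharp$ is an $\Hk$-module in general. For $Z \subset \ts$, we denote by $1_Z$ the projection onto the factors indexed by $Z$.

\subsection{Passage to a Levi subgroup}
\begin{proposition}\label{prop:face}
Let $Y$ be $\omega$-null for $G$, and let $a \in \fa_Y$ be dominant with centralizer $L$. Then $Y$ is $\omega$-null for $L'$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:null} we may replace $Y$ by $Y + \nu$, with $\nu \in X$ deep in the dominant chamber. This ensures the following.
\begin{itemize}
\item[(a)] If a positive coroot is constant on $Y$, its value has positive real part.
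\item[(b)] If $wY = Y + \eta$ with $w \in W$, $\eta \in X$ and $\lr{\eta, a} \geq 0$, then $w \in W_L$ and $\lr{\eta, a} = 0$.
\end{itemize}
To see (b), note that $\lr{\eta, a}$ depends only on $w$. The translation by $\nu$ changes it by $\lr{w\nu - \nu, a}$, which is very negative for $w \notin W_L$. If $w \in W_L$ has order $r$, then $\eta + w\eta + \dots + w^{r-1}\eta$ stabilizes $Y$, so $r\lr{\eta, a} = 0$.

Put $Z = W_L Y^\circ$. If $z \in Y^\circ$ and $z + \eta \in wY$, then $wY = Y + \eta$ and $z + \eta \in wY^\circ$. So (b) gives, for $z \in Z$ and $\eta \in X$,
\begin{equation}\label{eqn:topmost}
\lr{\eta, a} \geq 0 \text{ and } z + \eta \in WY \implies \lr{\eta, a} = 0 \text{ and } z + \eta \in Z.
\end{equation}

Replacing $\omega$ by a multiple, choose $m$ with $\Supp(m) = WY$ and $d_\omega m = 0$. Write $\cF = \Hk m = \cP/\cP'$, where $\cP = \Hk\be$ is torsion-free and $\be$ maps to $m$. The $W$-invariant element $1_{WY}\be \in \cP^\sharp$ lifts the image of $m$ in $\cF^\sharp$. Hence $d_\omega(1_{WY}\be) \in (\cP')^\sharp$. Put $Z' = Z + \bigl((\Pi_\omega)_a \cap X\bigr)$. By \eqref{eqn:naive} and \eqref{eqn:topmost},
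\[ d_\omega^{\tp}(1_Z \be) = 1_{Z'} \, d_\omega(1_{WY}\be) \in (\cP')^\sharp . \]

In place of $\Gamma_L$ we use the $W_L$-invariant family of rational functions
\[ \Gamma^\sharp_\lambda = \prod_{\alpha > 0, \; \alpha \notin \Phi_L} [\check\alpha]_{\lfloor \operatorname{Re} \lr{\lambda, \check\alpha} \rfloor}, \qquad \lambda \in \ts . \]
Conjugation by $\Gamma^\sharp$ is again given by \eqref{eqn:Gamma}, because $[z]_r = [z]_s [z-s]_{r-s}$. The function $\Gamma^\sharp_\lambda$ is a unit at $\lambda$ unless one of the $\lr{\lambda, \check\alpha}$ is a negative integer. This does not happen on $Z$, by (a) and the definition of $Y^\circ$. It does not happen on $Z'$ either, since these coroots are non-negative on $(\Pi_\omega)_a$.

Proposition \ref{prop:top} now gives
\[ d^L_\omega (\Gamma^\sharp 1_Z \be) = \Gamma^\sharp d_\omega^{\tp}(1_Z\be) \in (\cP')^\sharp . \]
So $m' = \Gamma^\sharp 1_Z m$ is an element of the $\Wh_L$-module $(\cF^\sharp)^{W_L}$ killed by $d^L_\omega$. Its support contains $Z$ and lies in $WY$, hence has $Y$ as a component.
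\end{proof}

\begin{corollary}\label{cor:vertex}
If $Y$ is $\omega$-null and $a \in \fa_Y$, then $(\Pi_\omega)_a$ is not a vertex. In particular, $E_Y$ contains a root.
\end{corollary}
\begin{proof}
Conjugate $Y$ and $a$ so that $a$ is dominant. If the face is a vertex, then $d^L_\omega = \tau^\omega$ is invertible, contrary to Proposition \ref{prop:face}. If $E_Y$ contained no root, a general $a \in \fa_Y$ would be regular, and its face would be a vertex.
\end{proof}

\section{Affine subspaces attached to Levi subgroups}\label{sec:classical}
In this section $G$ is semisimple and $L \neq G$ is a standard Levi subgroup. Write $\ts = E \oplus E'$, where $E$ is the annihilator of the coroots of $L$ and $E'$ is the span of its roots. Let $\pi$ be the projection onto $E$. Our aim is to show that, in certain cases, no translate of $E$ is null.

\subsection{Two lemmas}
Lengths and the operators $\partial_v$ now refer to $L$. Write $\tW_L = W_{L,\aff} \rtimes \Omega$, where $\Omega \simeq X/\Z\Phi_L$ is the group of elements of length zero. The induced map $\pi: \Omega \to \pi(X)$ has finite kernel.

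Order $\CC$ lexicographically by real and imaginary parts. Let $A \subset E'$ be the set where all simple affine roots of $L$ are non-negative. It meets each $W_{L,\aff}$-orbit once, and the stabilizer of any of its points is generated by simple reflections. Both facts follow from the real case applied to $\operatorname{Re} c + \varepsilon \operatorname{Im} c$, for small $\varepsilon > 0$. The set $A$ is stable under diagram automorphisms, and under $\Omega$ acting on $E' = \ts/E$. Put $S' = \CC[E']$.

\begin{lemma}\label{lem:independent}
Let $\cF$ be an $\Hk_L$-module, and let $\cF_A$ be the sum of its $S'$-eigenspaces $\cF[c]$ with $c \in A$. If $\sum_{v \in W_{L,\aff}} \partial_v x_v = 0$ with $x_v \in \cF_A$, then every $x_v$ is zero.
\end{lemma}
\begin{proof}
Let $\Hk' = \bigoplus_{v \in W_{L,\aff}} \partial_v S'$ and $V_c = \Hk' \otimes_{S'} \CC_c$. We show that $V_c$ is simple; this is a nil-Hecke analogue of Kato's theorem \cite{Ka82}. Let $W_c$ be the stabilizer of $c$. By (H1), the weights of $V_c$ form the orbit of $c$, and the generalized weight space of $c$ has dimension $|W_c|$. A nonzero submodule meets this space. By (H2) for $W_c$, it contains the whole space, and hence the generator.

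For $c \in A$ the modules $V_c$ are pairwise non-isomorphic. Their endomorphisms are scalars, since they have countable dimension. So the kernel of $\bigoplus_c V_c \otimes \cF[c] \to \cF$ has the form $\bigoplus_c V_c \otimes K_c$. Evaluating on the generators gives $K_c = 0$.
\end{proof}

\begin{lemma}\label{lem:Macaulay}
Let $\bar r_i \in \CC[\Omega]$ be finitely many elements, supported over polytopes $P_i$ with vertices in $\pi(X)$. Let $\bar r_{i,a}$ be the part of $\bar r_i$ lying over $(P_i)_a$. Suppose that for each linear form $a$, including $a = 0$, the $\bar r_{i,a}$ have no common zero in $\operatorname{Hom}(\Omega, \CC^\times)$. Put $Q = \sum_i P_i$. Then for large $t$, the elements $\gamma \bar r_i$ with $\gamma \in \Omega$ and $\pi(\gamma) + P_i \subset tQ$ span $\CC[\pi^{-1}(tQ)]$.
\end{lemma}
\begin{proof}
As $t$ varies, these elements span a graded ideal in the finitely generated algebra $\bigoplus_{t \geq 0} \CC[\pi^{-1}(tQ)]$. A point of its Proj is given by a face $Q_a$ and a character $\chi$ of $\Omega$. In degree $t$, it sends $\gamma$ to $\chi(\gamma)$ if $\pi(\gamma) \in tQ_a$, and to $0$ otherwise. Choose $i$ with $\bar r_{i,a}(\chi) \neq 0$, and $\gamma$ with $\pi(\gamma) \in \sum_{i' \neq i} (P_{i'})_a$. Then $\gamma \bar r_i$, taken in degree one, does not vanish at that point. The Nullstellensatz concludes the proof.
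\end{proof}

\subsection{A criterion in the universal centralizer}
The universal centralizers of $G$ and $L$ agree over the part of $\ts$ where no coroot outside $L$ vanishes. For general $\zeta \in E$, their common fiber is $\fZ_\zeta = Z_L \times U$. Here $U$ is the unipotent part of the centralizer of a principal nilpotent element of $\mathfrak{l}$. The algebra $\CC[\fZ_\zeta]$ has two gradings. The \emph{weight} lies in $\mathbf{X}^*(Z_L^\circ) = \pi(X)$. The \emph{height} lies in $\Z_{\geq 0}$ and comes from the action of $\check\rho_L$ on $U$.

Let $f \in \CC[\fZ_\zeta]$ be the restriction of the symbol of $d_\omega$. Choose a pair $(f', P)$ in one of two ways.
\begin{itemize}
\item[(I)] $f' = f$, and $P \supset \pi(\Pi_\omega)$ is a polytope with vertices in $\pi(X)$.
\item[(II)] $f'$ is the component of $f$ of height $h = \max_{\Pi_\omega} 2\check\rho_L$, and $P = \pi\bigl((\Pi_\omega)_{\check\rho_L}\bigr)$.
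\end{itemize}
Let $f'_a$ be the part of $f'$ with weights in $P_a$.

\begin{proposition}\label{prop:criterion}
Suppose that for general $\zeta$, neither $f$ nor any $f'_a$ with $a \neq 0$ vanishes identically on a coset of $U$. Then no translate of $E$ is $\omega$-null.
\end{proposition}
\begin{proof}
Let $\cO$ be the localization of $S$ at the polynomials whose leading form does not vanish on $E$. It is $\tW_L$-stable, and the affine roots not belonging to $L$ are units in it. By Lemma \ref{lem:residue}, a $W_L$-invariant product of such roots multiplies $d_\omega$ into $\Wh_L$. Let $w_L$ be the longest element of $W_L$, and put $\partial = \partial_{w_L}$. For a fixed $s \geq 1$, we can thus expand
\begin{equation}\label{eqn:expand}
d_\omega^s \, \partial = \sum_{v \in W_{L,\aff}} \partial_v r_v, \qquad r_v \in R := \cO \rtimes \Omega .
\end{equation}

\emph{Step 1: the $r_v$ generate $R$ as a left ideal.} The leading forms $\bar\partial_v$ of the $\partial_v$ are linearly independent, so $\deg r_v \leq \ell(v) - \ell(w_L) - s\lr{\omega, 2\check\rho}$. Let $\bar r_v \in \CC[\Omega]$ be the part of that degree, evaluated at $\zeta$.

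By (H2), $\be_L \gr\Hk_L = \gr\Wh_L \otimes_{S^{W_L}} \bar\partial S$. So $\be_L \gr\Hk_L \otimes_S \CC_\zeta$ is free of rank one over $\CC[\fZ_\zeta]$, with generator $\bar\partial$. It has the basis $\bar\partial_v \gamma$, where $v$ is longest in $W_L v$ and $\gamma \in \Omega$. Write this basis as $\sigma_v \chi_\gamma \cdot \bar\partial$. Then $\sigma_v$ has weight $0$ and height $\ell(v) - \ell(w_L)$. The function $\chi_\gamma$, which describes right multiplication by $\gamma$, is a unit of weight $\pi(\gamma)$ and height $0$. Thus $\CC[\fZ_\zeta]$ is free over $\CC[\Omega]$ with basis $(\sigma_v)$, and \eqref{eqn:expand} gives
\[ f^s = \sum_v \sigma_v \bar r_v . \]

The set $\{\tau^\mu w : \mu \in s\Pi_\omega \cap X, \; w \in W_L\}$ is closed downwards in the Bruhat order. It therefore contains every $v\gamma$ occurring in \eqref{eqn:expand}, and $r_v$ is supported over $s\pi(\Pi_\omega)$. Moreover $\ell(\tau^\mu w) \leq \ell(w_L) + \lr{\mu^+, 2\check\rho_L}$, where $\mu^+$ is the $L$-dominant conjugate of $\mu$. So in case (II) the heights are at most $sh$, and $r_v$ is supported over $sP$ when $\sigma_v$ has height $sh$. Put $P_v = sP$ for these $v$, and for all $v$ in case (I). Put $P_v = s\pi(\Pi_\omega)$ otherwise.

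The map $\fZ_\zeta \to \operatorname{Hom}(\Omega, \CC^\times)$ is surjective by freeness, and is constant on cosets of $U$. A common zero of the $\bar r_{v,a}$ would thus give a coset on which $f^s$ vanishes (if $a = 0$) or $(f'_a)^s$ vanishes (if $a \neq 0$). Hence Lemma \ref{lem:Macaulay} applies. Consider the matrix over $\cO$ expressing the corresponding elements $\gamma r_v$ in the basis $\pi^{-1}(tQ)$. One of its maximal minors has a leading form that is nonzero at $\zeta$, so it is a unit of $\cO$. Thus $\sum_v R r_v$ contains an element of $\Omega$.

\emph{Step 2.} Suppose that $Y = c + E$ is $\omega$-null. We may assume $c \in A$. Take $m$ with $d_\omega^s m = 0$ whose annihilator is the ideal $I \subset S^W$ of $Y$. We work in $\cF = \cO \otimes_S \Hk m$.

The only primes of $\cO$ containing $I$ are those of the $W$-conjugates $c' + E$ of $Y$ that are parallel to $E$. The map $\ts/W_L \to \ts/W$ is \'etale at their generic points. Hence
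\[ \cO m = \cO/I\cO = \bigoplus_{c'} \CC(E) \otimes S'/\mathfrak{m}_{c'} S' \neq 0, \]
where $c'$ is taken modulo $W_L$ and $\mathfrak{m}_{c'}$ is its maximal ideal in $(S')^{W_L}$. The stabilizer of $E$ in $W$ acts on $E'$ through $W_L$ and diagram automorphisms, so we may take each $c'$ in $A$.

By (H2), $S'/\mathfrak{m}_{c'}S'$ is a simple module of dimension $|W_L|$ over the finite nil-Hecke algebra. If $x_{c'}$ is an eigenvector of weight $c'$ in it, the $\partial_w x_{c'}$ with $w \in W_L$ therefore form a basis. In particular $\partial x_{c'}$ spans the invariants. It follows that $m = \partial x$ for some $x \in \cF_A$.

The subspace $\cF_A$ is stable under $R$. By \eqref{eqn:expand} and Lemma \ref{lem:independent}, the equation $d_\omega^s \partial x = 0$ forces $r_v x = 0$ for all $v$. By Step 1, $x = 0$, a contradiction.
\end{proof}

\subsection{Classical groups}
For a polynomial $f(z)$, write $\bar f(z) = f(-z)$.

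\begin{lemma}\label{lem:Pade}
Let $r \in \{2k, 2k+1\}$ and $1 \leq s \leq j \leq r - 1$. If $r$ is odd, assume also that $s \leq k$ and $j \leq k + s$. Let $x_1, \dots, x_s \in \CC$ be general, and let $(a_l : b_l) \in \mathbb{P}^1$ be arbitrary. Let $U \subset (\CC[z]/z^r)^\times$ be the group of exponentials of odd elements. For general $u \in U$, the system
\begin{equation}\label{eqn:Pade}
\begin{gathered}
\deg f < j, \qquad \deg h < r + 2s - j, \qquad h \equiv uf \pmod{z^r}, \\
a_l h(x_l) = b_l f(x_l), \qquad b_l h(-x_l) = a_l f(-x_l) \qquad (1 \leq l \leq s)
\end{gathered}
\end{equation}
has no nonzero solution in polynomials $f, h$.
\end{lemma}
\begin{proof}
Suppose it has one for all $u$. Put $q = \prod_l (z^2 - x_l^2)$. Let $H$ be the space of pairs satisfying all the conditions except the congruence. For any two elements of $H$,
\begin{equation}\label{eqn:two-point}
fh' - f'h = qw \quad \text{with} \quad \deg w \leq r - 2.
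\end{equation}
A nonzero solution has $f \neq 0$, for otherwise $h$ would have at least $r + s$ zeros. Let $\mu \leq j - 1 \leq r - 2$ be the largest order of $f$ at $0$ among the nonzero solutions for general $u$.

Let $e$ be the largest odd integer less than $r - \mu$. Take solutions of order $\mu$ for general $u$ and for $u' = u\exp(tz^e)$, with $t$ general. Then $fh' - f'h \equiv (u' - u)ff'$ modulo $z^{r+\mu}$, so this polynomial has order exactly $2\mu + e$. By \eqref{eqn:two-point}, $2\mu + e \leq r - 2$. Since $e \geq r - \mu - 2$, we get $\mu = 0$ and $e = r - 2$. This is impossible for even $r$. So $r = 2k + 1$, and for this pair of solutions
\begin{equation}\label{eqn:full-degree}
\deg(fh' - f'h) = r + 2s - 2 > 2j - 2 .
\end{equation}

As $\mu = 0$, there is a unique solution with $f(0) = 1$ for general $u$, and it depends rationally on $u$. Differentiate along $u\exp(tz^e)$, for any odd $e < r$. This gives $f\dot h - \dot f h \equiv z^e u f^2$ modulo $z^r$. By \eqref{eqn:two-point}, the coefficient of $z^{r-1}$ in $z^e u f^2/q$ vanishes. Hence $uf^2$ is even modulo $z^r$. Since $\bar u = u^{-1}$, it follows that $uf \equiv \bar f$.

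Let $H' \subset H$ consist of the pairs with $h = \bar f + z^r p$ for some polynomial $p$. Necessarily $\deg p < j' := 2s - j$. We have shown that the rational map $\mathbb{P}(H') \to U$ given by $\bar f/f$ is dominant, so $\dim H' \geq k + 1$. The linear map $(f,h) \mapsto p$ is nonzero by \eqref{eqn:full-degree}. Its kernel is nonzero because $j' \leq k$.

For two elements of $H'$ we have $qw \equiv f\bar f' - f'\bar f$ modulo $z^r$, so $w$ is odd. Therefore $fp' - f'p$ is even. Taking $p' = 0$, we see that the degrees of the nonzero $f'$ in the kernel all have the same parity, and so do the degrees of the nonzero $p$ in the image. Hence
\[ k + 1 \leq \dim H' \leq \lceil j/2 \rceil + \lceil j'/2 \rceil \leq s + 1 . \]
So equality holds throughout. Thus $s = k$, both $j$ and $j'$ are odd, and the kernel and the image both contain the constants. Now $(1,1) \in H$ gives $a_l = b_l$, so $q$ divides $h - f$ on $H$. For an element with $p = 1$, the odd polynomial $z^r + \bar f - f$ must equal $zq$. But $\deg(\bar f - f) \leq j - 2 \leq r - 4$. This forces $\sum_l x_l^2 = 0$, which fails for general $x_l$.
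\end{proof}

\begin{proposition}\label{prop:BCD}
Let $G$ be of type $B_n$ or $C_n$ with $n = 2k - 1 \geq 3$, or of type $D_n$ with $n = 2k - 1 \geq 5$. Let $L$ be generated by $T$ and the last $k$ simple roots. If $i > k$, no translate of $E$ is $\omega_i$-null.
\end{proposition}
\begin{proof}
An $\omega_i$-null subvariety is also $(\omega_i + \omega')$-null for any dominant $\omega'$. So we may use $\omega = e_1 + \dots + e_j$, where $k < j \leq n$, and $j \leq n - 1$ in type $D$. Then $d_\omega$ is the corner minor of size $j$ in the standard representation $V$. We apply Proposition \ref{prop:criterion} in case (I), with $P = [-1,1]^{s}$ and $s = k - 1$.

Consider types $B$ and $C$, with $r = 2k+1$ and $r = 2k$ respectively. Let $\xi$ be the point of the Kostant slice over $\zeta = (x_1, \dots, x_s)$. It maps each step $V_l$ of the $B$-stable flag into $V_{l+1}$, and the highest weight vector is cyclic. Hence
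\[ V = \CC[z] \Big/ z^r \prod_l (z^2 - x_l^2), \]
and $V_l$ consists of the polynomials of degree less than $l$. Up to the center, an element $g \in \fZ_\zeta$ is multiplication by a class that equals some $u \in U$ modulo $z^r$ and takes values $(b_l/a_l)^{\pm 1}$ at $\pm x_l$.

The minor $d_\omega(g)$ is the determinant of $g: V_j \to V/V_{r+2s-j}$. So the determinant of the square system \eqref{eqn:Pade} is a nonzero constant times $\prod_l a_l b_l \cdot d_\omega(g)$. Setting some of the $a_l$ or $b_l$ to zero extracts the parts of $d_\omega$ lying over the faces of $P$. The hypothesis of Proposition \ref{prop:criterion} is therefore Lemma \ref{lem:Pade}.

In type $D$, the subgroup $\mathrm{SO}_{2n-1} \subset \mathrm{SO}_{2n}$ contains the principal triple, and its Kostant slice contains $\xi$. The minor restricts to the corresponding minor of $\mathrm{SO}_{2n-1}$. Up to the central element $-1$, each coset of $U$ contains a coset of the analogous group for $\mathrm{SO}_{2n-1}$. Apply Lemma \ref{lem:Pade} with $k - 1$ in place of $k$, so that $r = 2k - 1$ and $s = k - 1$.
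\end{proof}

\subsection{The group \texorpdfstring{$E_7$}{E7}}
\begin{proposition}\label{prop:E7}
If $G$ is of type $E_7$ and $L$ is of type $D_4$, no translate of $E$ is $\omega_7$-null.
\end{proposition}
\begin{proof}
Identify roots with coroots, and regard weights as linear functions on $\ts$. Let $\pm 2x_1, \pm 2x_2, \pm 2x_3$ be the roots in $E$. Let $\Sigma_1, \Sigma_2, \Sigma_3$ be the sets of weights of the three $8$-dimensional representations of $L_{\mathrm{der}}$. The other roots outside $L$ are $\pm x_l \pm x_{l'} + \eta$, with $\eta \in \Sigma_j$ and $\{j, l, l'\} = \{1,2,3\}$. The weights of $V_{\omega_7}$ are $\pm x_j + \eta$ with $\eta \in \Sigma_j$, and $\pm x_1 \pm x_2 \pm x_3$. We use case (II), in which $h = 6$ and $P$ is the octahedron with vertices $\pm x_j$.

In \eqref{eqn:minuscule}, the denominator for $\mu = x_1 + \eta$ consists of six roots of $L$ and $21$ others. The latter are $2x_1$, the four roots $\eta \pm x_2 \pm x_3$, and the roots $x_1 \pm x_l + \eta'$ for $l = 2, 3$. For each $l$, the $\eta'$ run over four weights with sum $2\eta$. Expand the inverse of the product of these $21$ roots in the coordinates of $E'$. We get $C_1(1 - \kappa_1 \eta + \cdots)$, where for general $\zeta$
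\[ C_1 \neq 0, \qquad \kappa_1 = \frac{4x_1}{x_1^2 - x_2^2} + \frac{4x_1}{x_1^2 - x_3^2} \neq 0 . \]
For $\mu = -x_1 + \eta$, both $C_1$ and $\kappa_1$ change sign. After summing over $\eta$, the terms of order $r$ give a function of height $6 - r$. The weights $\pm x_1 \pm x_2 \pm x_3$ contribute only in height $0$.

Let $\theta_j \in \CC[U]$ be the bi-invariant matrix coefficient attached to $\Sigma_j$. Let $\dot\theta_j$ be its derivative along the flow $(\xi, g) \mapsto (\xi, g\exp t\xi)$, whose generator multiplies the term indexed by $\eta$ by $\eta$. On any coset of $U$ we obtain
\[ f = \sum_{j=1}^3 C_j \bigl( (p_j - q_j)\theta_j - \kappa_j (p_j + q_j) \dot\theta_j \bigr) + (\text{terms of height} \leq 4), \]
where $p_j, q_j \neq 0$ are the values of characters of $Z_L$ of weights $x_j$ and $-x_j$. The numbers $p_j - q_j$ and $p_j + q_j$ cannot both vanish, and a proper face of $P$ contains no two opposite vertices. So Proposition \ref{prop:criterion} applies once the $\dot\theta_j$, and hence the $\theta_j$, are linearly independent.

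The Lie algebra of $U$ has degrees $1, 3, 3, 5$. In the vector representation, write its elements as $t_1\xi + t_3\xi^3 + t_5\xi^5 + t_3'\xi'$, where $\xi'$ is negated by the diagram involution. Up to a scalar, $\theta_1$ is the coefficient of $z^6$ in $\exp(t_1z + t_3z^3 + t_5z^5)$, plus a multiple of $t_3'^2$. Thus $\dot\theta_1$ is proportional to $t_1^5/120 + t_1^2t_3/2 + t_5$. Triality fixes $t_1$ and $t_5$, and takes $t_3$ to three linear forms whose only relation is that their sum is zero. In a relation among the three transforms of $\dot\theta_1$, the coefficients must therefore be equal and have sum zero. So they vanish.
\end{proof}

\section{Torsion and minimal extensions}\label{sec:main}
\subsection{The dimension bound}
\begin{lemma}\label{lem:parameters}
Suppose that every $\omega$-null subvariety has dimension at least $\delta$. Let $\cA$ be a finitely generated commutative $\CC$-algebra, and let $m$ be an element of a $\Wh \otimes \cA$-module killed by a power of $d_\omega$. Let $Y$ be a component of its support in $\ts \times \Spec\cA$, and let $\overline{Y}$ be the closure of its image in $\Spec\cA$. Then $\dim Y \geq \delta + \dim \overline{Y}$.
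\end{lemma}
\begin{proof}
Replace $m$ by a multiple whose annihilator in $S^W \otimes \cA$ is the prime ideal of $Y$. The module it generates is then a $\CC[\overline{Y}]$-module. Tensor it with an algebraic closure $\Bbbk$ of $\CC(\overline{Y})$. We get an element of a $\Wh \otimes \Bbbk$-module, killed by a power of $d_\omega$, whose support has dimension $\dim Y - \dim \overline{Y}$. The data $\Wh$, $S^W$ and $d_\omega$ are defined over $\mathbb{Q}$, and $\Bbbk \simeq \CC$ as fields. So the hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:dimension}
If $\g$ is simple, every $\omega_i$-null subvariety $Y$ has $\dim Y \geq \delta(\g)$.
\end{proposition}
\begin{proof}
We argue by induction on the rank $n$. Suppose that $\dim Y < \delta(\g)$, and write $E = E_Y$, $\fa = \fa_Y$, $\Pi = \Pi_{\omega_i}$. Then $\fa \neq 0$. The image $\overline\Pi$ of $\Pi$ in $\fa^*$ is a polytope of full dimension, and the outer normals of its facets span $\fa$.

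Let $a$ be such a normal. After conjugation by $W$, assume that $a$ is dominant, with centralizer $L$. By Corollary \ref{cor:vertex}, the node $i$ lies in the diagram of $L$. Let $K$ be its connected component there. The face $\Pi_a$ spans an affine space parallel to $\CC K$ and maps onto a facet of $\overline\Pi$. Hence $E + \CC K = a^\perp$. So the image of $Y$ in $\ts/\CC K$ has dimension $n - 1 - |K| + \epsilon$, where $\epsilon = 0$ if $a$ is constant on $Y$, and $\epsilon = 1$ otherwise.

The operator $d^L_{\omega_i}$ is the product of the corresponding operator for the simple factor $K$ and a translation coming from $Z_L^\circ$. Proposition \ref{prop:face}, Lemma \ref{lem:parameters} and the induction hypothesis give
\[ \dim Y \geq \delta(K) + n - 1 - |K| + \epsilon . \]
We have $\delta(K) \geq |K|/2$, and $\delta(K) \geq (|K|+1)/2$ in type $A$. If $|K| \leq n - 2$ or $\epsilon = 1$, the right side is thus at least $\delta(\g)$. So for \emph{every} facet of $\overline\Pi$ we must have
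\begin{equation}\label{eqn:critical}
|K| = n - 1, \qquad \epsilon = 0, \qquad \delta(K) \leq \dim Y < \delta(\g) .
\end{equation}
As the normals span $\fa$, it follows that $Y$ is a translate of $E$. Moreover, $\delta(K) < \delta(\g)$ leaves two possibilities. Either $\g$ is of type $A_n$ with $n$ even, or $n$ is odd and $K$ is not of type $A$. We go through the cases.

\emph{Type $A_{2k}$.} Here $\dim \fa = k$, and each normal is proportional to the image of a coordinate vector in $\R^{2k+1}/\R(1, \dots, 1)$. So $\fa$ is spanned by $k$ of these images. Let $a$ be a combination of them with distinct positive coefficients. Then $\Pi_a$ is a vertex if $i \leq k$, and $\Pi_{-a}$ is a vertex if $i > k$. This contradicts Corollary \ref{cor:vertex}.

\emph{Types $B_n$, $C_n$, $D_n$ with $n = 2k - 1$.} Here $\dim \fa = k$, and $K$ is obtained by deleting the first node. So $\fa$ is spanned by $k$ coordinate vectors, which we may take to be the last ones. If $i \leq k$, a general $a \in \fa$ gives a vertex. If $i > k$, we contradict Proposition \ref{prop:BCD}.

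\emph{Type $E_7$.} Here $\dim \fa = 4$, and $K$ is of type $D_6$ or $E_6$. Identify roots with coroots. Each normal is then proportional to a root or to a minuscule vector. The space $\fa$ contains no conjugate of $\omega_2$, since its face would be a vertex or a facet of type $A_6$. A root plus an orthogonal minuscule vector has squared length $7/2$ and is conjugate to $\omega_2$. So $\fa$ contains no such orthogonal pair.

Suppose that $\fa$ contains a minuscule vector. Write $E_7 = \theta^\perp$ for a root $\theta$ of $E_8$. The roots of $E_8$ other than $\pm\theta$ project onto the roots and the minuscule vectors of $E_7$. So the roots in $\fa \oplus \R\theta$ form a parabolic subsystem of rank $5$, which is irreducible by the preceding paragraph. It has type $A_5$ or $D_5$. Its orthogonal subsystem has type $A_2 + A_1$ or $A_3$, and spans $E$. In $E_7$, the parabolic subsystems of either type form a single conjugacy class. The first class contains the disjoint subdiagrams $\{1,2,3\}$ and $\{4,6,7\}$, and the second contains $\{1,3,4\}$ and $\{5,6,7\}$. After conjugation, $E$ is thus spanned by a set of simple roots avoiding $i$. This contradicts Corollary \ref{cor:vertex}.

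Hence $\fa$ contains no minuscule vector, and is spanned by the root system $\Psi = \Phi \cap \fa$ of rank $4$. The sum of two orthogonal roots of $\Psi$ is conjugate to $\omega_6$. If $i = 6$, its face is a vertex. If $i \leq 5$, its face has codimension two, and the two facets of $\Pi$ containing it have minuscule normals. By \eqref{eqn:critical}, one of these normals would lie in $\fa$. So $i = 7$, and the face is an edge.

If $\Psi$ were reducible, two adjacent facets of $\overline\Pi$ would have orthogonal roots $a, a'$ as normals. Their intersection has dimension two, yet it is the image of the edge $\Pi_{a+a'}$. So $\Psi$ is of type $A_4$ or $D_4$. For $A_4$, the restriction of $V_{\omega_7}$ to $\mathfrak{sl}_5$ is the sum of $\bigwedge^2 (\CC^5 \oplus \CC^3)$ and its dual. The vector $a = (3,3,-2,-2,-2)$ takes its maximum on a single weight, of multiplicity one, so $\Pi_a$ is a vertex. The case $D_4$ is excluded by Proposition \ref{prop:E7}.
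\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $m$ be an element of a $\Wh$-module killed by a power of $d$, and let $Y$ be a component of $\Supp(m)$. Then $E_Y$ contains a root and $\dim E_Y \geq \delta(\g)$.
\end{theorem}
\begin{proof}
Write $d = d_\omega$ and $E = E_Y$. The first assertion is Corollary \ref{cor:vertex}. By Lemma \ref{lem:null} we may assume that $\Supp(m) = WY$. Up to an invertible factor, $d$ is a monomial in the commuting elements $d_{\omega_i}$. So some $d_{\omega_i}$ kills a nonzero element of $\Wh m$. Restrict to the simple factor containing $i$, and apply Proposition \ref{prop:dimension} and Lemma \ref{lem:null} (ii). This shows that every $\omega$-null subvariety has dimension at least $\delta(\g)$.

The stabilizer of $Y$ in $\tW$ acts on $\ts/E$ through a finite group. Let $\cA \subset \CC[\ts/E] \subset S$ be its algebra of invariants. Let $\cF = \Hk m$, and consider the $\Hk$-module $\cF' = 1_{\tW Y^\circ} \cF^\sharp$. The sets $vY^\circ$ are equal or disjoint, so we can let $f \in \cA$ act as $vf$ on the factors indexed by $vY^\circ$. This action commutes with $S$ and $\tW$. It commutes with $\partial_\beta$ as well, since $vf$ is $s_\beta$-invariant whenever $vY^\circ$ meets the wall $\beta = 0$.

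Thus $(\cF')^W$ is a $\Wh \otimes \cA$-module. The support of the image of $m$ is the union of the $W$-translates of the graph of $Y \to \Spec\cA$. The image of this map has dimension $\dim Y - \dim E$. Lemma \ref{lem:parameters} gives $\dim E \geq \delta(\g)$.
\end{proof}

\begin{corollary}\label{cor:minimal}
Let $M$ be generated by elements whose supports contain no translate of a rational subspace that contains a root and has dimension at least $\delta(\g)$. Then $M$ has no nonzero $d$-torsion subquotient. If $M^\natural$ is holonomic, then $M^\natural \simeq j_{!*} j^* M^\natural$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:null} (ii), the condition on supports passes to all elements of all subquotients. So the first assertion follows from Theorem \ref{thm:main}. Submodules and quotients of $M^\natural$ are again bi-Whittaker. Hence none of them, except zero, is supported off $Bw_0B$. For holonomic modules, this characterizes the minimal extension.
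\end{proof}

The same theorem extends Shalika's result beyond eigendistributions.

\begin{corollary}
Suppose that $G$ and $N$ are defined over $\R$. Let $\Lambda$ be a bi-Whittaker distribution of finite order on $G(\R)$, killed by an ideal $I \subset \Zg$ such that $\Zg/I$ has Krull dimension less than $\delta(\g)$. If $\Lambda$ vanishes on the open cell, then $\Lambda = 0$.
\end{corollary}
\begin{proof}
The bi-Whittaker distributions form a $\Wh$-module. A distribution of order $r$ supported on $d = 0$ is killed by $d^{r+1}$. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Optimality}\label{sec:examples}
\subsection{Modules attached to rational functions}
Most of our examples are residues of Cauchy kernels.

\begin{lemma}\label{lem:local}
Let $F_1, \dots, F_k \in S^W$ be products of affine-linear functions. Let $\mathcal{H}_l$ be the set of $W_{\aff}$-translates of the components of $F_l = 0$. Let $Y$ be a component of $F_1 = \dots = F_k = 0$ that has codimension $k$ and lies on exactly one member of each $\mathcal{H}_l$. If $d_\omega$ kills the rational function $f = 1/(F_1 \cdots F_k)$, then $Y$ is $\omega$-null.
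\end{lemma}
\begin{proof}
For $J \subset \{1, \dots, k\}$, let $S_J$ be the ring of rational functions whose poles belong to $\bigcup_{l \in J} \mathcal{H}_l$. It is stable under $S$ and all the $\partial_\beta$. Let $\cF$ be the quotient of $S_{\{1, \dots, k\}}$ by the sum of the other $S_J$. Then $\cF^W$ is a module over the part of $\Wh$ with shifts in $\Z\Phi$, and it embeds in the induced $\Wh$-module.

The class of $f$ is killed by each $F_l$ and by a power of $d_\omega$. At the generic point of $Y$, the $k$ hyperplanes through $Y$ give a regular system of parameters, and $f$ has a pole along each of them. So its class is nonzero there.
\end{proof}

For a polynomial $p(z)$, put $f_p(\lambda) = \prod_a p(\lambda_a)^{-1}$ in the standard coordinates. On symmetric functions of $n$ variables, define
\[ \Theta_B f = \sum_{\epsilon} \frac{f(\epsilon\lambda - \frac12)}{\prod_{a \leq b} (\epsilon_a\lambda_a + \epsilon_b\lambda_b)}, \qquad
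\Theta_D f = \sum_{\epsilon_1 \cdots \epsilon_n = 1} \frac{f(\epsilon\lambda - \frac12)}{\prod_{a < b} (\epsilon_a\lambda_a + \epsilon_b\lambda_b)}, \]
where $\epsilon \in \{\pm 1\}^n$ and $\frac12$ is subtracted from each coordinate. By \eqref{eqn:minuscule}, these operators give $d_{\omega_n}$ on $W$-invariant functions in types $B_n$ and $D_n$.

\begin{lemma}\label{lem:Cauchy}
Let $q$ be a nonzero multiple of $p(z - \frac12)$, and put $s = \deg q - \deg p$. If $q$ is even, then $\Theta_B f_p / f_q$ is a polynomial of degree at most $s - n$ in each variable. If $q$ is even or odd, then $\Theta_D f_p / f_q$ is a polynomial of degree at most $s - n + 1$ in each variable.
\end{lemma}
\begin{proof}
Let $r = q(z)/p(z - \frac12)$. The quotient is the same sum with numerators $\prod_a r(\epsilon_a\lambda_a)$. It is invariant under the Weyl group and has at most simple poles along root hyperplanes, so it is a polynomial. Each summand satisfies the degree bound.
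\end{proof}

\subsection{The extremal examples}
\begin{theorem}\label{thm:sharp}
If $\g$ is simple of classical type or of type $G_2$, there is a $d$-torsion $\Wh$-module generated by an element whose support has dimension $\delta(\g)$.
\end{theorem}
\begin{proof}
Every $d_\omega$ divides a power of $d$. By Lemma \ref{lem:null}, it suffices to find an $\omega$-null subvariety of codimension $k = n - \delta(\g)$, for some $\omega$. In the first four cases below we show that $d_\omega f_p = 0$. There $p$ is a product of $k$ factors of the form $z - c_l$ or $z^2 - c_l^2$, with $c_l \pm c_{l'} \notin \Z$ for $l \neq l'$. Lemma \ref{lem:local} then applies to $Y = \{\lambda_1 = c_1, \dots, \lambda_k = c_k\}$.

\emph{Type $A_n$, $k = \lfloor (n-1)/2 \rfloor$.} Let $p$ be general of degree $k$. Put $j = k + 1$ and $c = j/(n+1)$. Multiplying $d_{\omega_j} f_p$ by $\prod_a p(\lambda_a + c - 1)p(\lambda_a + c)$ gives
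\[ \sum_{|I| = j} \frac{\prod_{a \in I} p(\lambda_a + c) \prod_{b \notin I} p(\lambda_b + c - 1)}{\prod_{a \in I, \, b \notin I} (\lambda_a - \lambda_b)} . \]
On $\CC^{n+1}$, this is a polynomial of degree at most $k - \min(j, n+1-j) < 0$ in each variable. So it is zero.

\emph{Type $B_n$, $n = 2k + 1$.} Let $p$ be a general even polynomial of degree $2k$. Apply Lemma \ref{lem:Cauchy} with $q = p(z - \frac12)p(z + \frac12)$. Here $s = 2k < n$, so $\Theta_B f_p = 0$.

\emph{Type $D_n$, $k = \lfloor n/2 \rfloor \geq 2$.} Let $p_1$ be general even of degree $2k - 4$, and take
\[ p = z(z^2 - \tfrac14)p_1, \qquad q = z(z^2 - \tfrac14)(z^2 - 1)\,p_1(z - \tfrac12)\,p_1(z + \tfrac12). \]
Here $s = 2k - 2 < n - 1$, so $\Theta_D f_p = 0$.

\emph{Type $C_n$, $k = \lfloor n/2 \rfloor$.} The operator $\Theta_B\Theta_D$ is $\tau^{\omega_n}$ followed by two divided symmetrizations. The first is for the reflection subgroup of type $D_n$ in $W_{\aff}$ that fixes $(\frac12, \dots, \frac12)$, and the second is for $W$. By (H2), it defines an element of $\Wh$. Its shifts lie in $[-1,1]^n = \Pi_{\omega_n}$, its degree is $-n^2 = -\lr{\omega_n, 2\check\rho}$, and a single term contributes to the coefficient of $\tau^{\omega_n}$. By Lemma \ref{lem:d}, it is a nonzero multiple of $d_{\omega_n}$. Let $p_1$ be general even of degree $2k - 2$, and take
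\begin{gather*}
p = (z^2 - \tfrac14)p_1, \qquad q = z(z^2 - 1)\,p_1(z - \tfrac12)\,p_1(z + \tfrac12), \\
q' = (z^2 - \tfrac14)(z^2 - \tfrac94)\,p_1(z-1)\,p_1(z)\,p_1(z+1).
\end{gather*}
Both steps raise the degree by $2k - 1 \leq n - 1$. By Lemma \ref{lem:Cauchy}, $\Theta_D f_p \in \CC f_q$ and $\Theta_B f_q = 0$.

\emph{Type $G_2$, $k = 1$.} Let $f = \prod (\check\alpha - \frac12)^{-1}$, over the six long roots $\alpha$. Let $\omega$ be the dominant short root, so that $\deg d_\omega = -6$. The poles of $d_\omega f$ are simple and lie on the twelve lines $\check\alpha = \frac12, \frac32$. Since $d_\omega(1) = 0$, we have $d_\omega f = \sum c_\mu(\tau^\mu f - f)$, which has degree at most $-13$. So $d_\omega f = 0$, and Lemma \ref{lem:local} applies.

\emph{Type $B_n$, $n = 2k$.} Here we construct the module directly. Put $P(z) = \prod_a (z^2 - \lambda_a^2)$ and $c(z) = 1/\bigl((z - \frac12)P'(z)\bigr)$. By \eqref{eqn:extremal} and $d_{\omega_1}(1) = 0$, the operator $d_{\omega_1}$ is a nonzero multiple of
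\[ D = P(\tfrac12)^{-1} + \sum_{a, \pm} c(\pm\lambda_a) \tau^{\pm e_a} . \]
Let $Y$ be the set of points $(x_1 + \frac14, x_1 - \frac14, \dots, x_k + \frac14, x_k - \frac14)$. It lies on no wall. So $\Hk$ acts on $\bigoplus_{Y' \in \tW Y} \CC(Y') \otimes \det(\text{normal space of } Y')$. The stabilizer of $Y$ in $W$ consists of the signed permutations of the $x_b$, and it acts on the determinant by the sign of the permutation. With $g(z) = z(z^2 - \frac14)$, the function
\[ \phi = \prod_b (x_b^2 - \tfrac1{16})^{-1} \prod_{b < b'} g(x_b + x_{b'})^{-1} g(x_b - x_{b'})^{-1} \]
is antisymmetric and even in each variable. It thus defines a $W$-invariant element $m$ with support $WY$. We check that $Dm = 0$. By symmetry, it suffices to compute the components on $Y + e_1$ and on $Y$. Only the argument $x = x_1$ of $\phi$ is displayed below.

At the point $(x + \frac34, x - \frac34, \dots)$ of $Y + e_1$, the shifts $e_1$ and $-e_2$ contribute. The first contribution is $c(x + \frac34)\phi(x - \frac12)$, and the second is obtained from it by $x \mapsto -x$. Up to a factor independent of $x$, the inverse of the first is
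\[ x (x^2 - \tfrac1{16})(x^2 - \tfrac9{16}) \prod_{b > 1, \pm} g(x \pm x_b)\bigl((x \pm x_b)^2 - 1\bigr). \]
This is odd in $x$, so the two contributions cancel.

For the component on $Y$, put $p(z) = \prod_b (z^2 - x_b^2)$ and
\[ \varpi = \frac{(2z - 1)\,dz}{(z - \frac14)(z - \frac34)\,p(z)\,p(z-1)} . \]
The transposition of $\lambda_1$ and $\lambda_2$ takes $Y$ to $Y - e_1$ and reverses the normal determinant. So the shift $e_1$ contributes $-c(x + \frac14)\phi(x - \frac12)$, which equals
\[ \frac{-\phi}{2x(x - \frac14)(x - \frac34) \prod_{b > 1} (x^2 - x_b^2)\bigl((x-1)^2 - x_b^2\bigr)} = \phi \operatorname{Res}_{z = x} \varpi . \]
In the same way, the shifts $e_{2b-1}$ and $-e_{2b}$ give $\phi$ times the residues at $x_b$ and $-x_b$. The remaining nonzero shifts contribute nothing. The zero shift gives $\phi \operatorname{Res}_{z = 1/4} \varpi$, because $P(\frac12) = p(\frac14)p(\frac34)$ on $Y$. Finally, $\varpi$ is invariant under $z \mapsto 1 - z$ and regular at infinity. The residues listed therefore add up to half the sum of all residues, which is zero.
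\end{proof}

\end{document}
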